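\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Long extremal rays of toric varieties]
{Long extremal rays of toric varieties and generalized cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{co}{Comment}
\newtheorem{say}[thm]{}

\theoremstyle{remark}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

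\begin{document}

\begin{abstract}
We determine the optimal bound for the length of an extremal ray of a
toric pair in terms of the dimension of a component of a fiber and the
number of its ample Cartier invariant prime divisors. If a component has
dimension $d\geq 3c$ and the length exceeds $d-c$, then the component is
a generalized cone over a toric variety of dimension less than $3c$.
The case $c=0$ contains Fujino's cone theorem.
No $\bQ$-factoriality is assumed. As applications, we answer a question
of Fujino and Sato on projective space bundles and sharpen Fujita's
conjecture for singular toric varieties.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{intro}

The aim of this paper is to describe the toric extremal contractions
whose length exceeds about two thirds of the dimension of a fiber.
Fujino \cite[Theorem 0.1]{F1} proved that an extremal ray of an
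$n$-dimensional projective toric pair has length at most $n+1$, and at
most $n$ unless the variety is $\bP^n$. We show that this gap is the
first of a sequence of optimal bounds. The base field $k$ is
algebraically closed, of any characteristic. Our reference for toric
geometry is \cite{CLS}.

For a projective toric variety $F$ of dimension $d\geq 1$, we put
$$
s(F)=\#\{\text{invariant prime divisors on $F$ that are Cartier and ample}\}.
$$
If $s=s(F)\geq 1$, then $F$ is a {\em generalized cone} with vertex
$\bP^{s-1}$ over a toric variety of dimension $d-s$. This means that
$F=\Proj \mathcal R'[t_1,\dots,t_s]$, where $\mathcal R'$ is a graded
semigroup ring and the $t_j$ are variables of degree one. In particular
$s(F)\leq d+1$, with equality exactly for $\bP^d$ (see \ref{cones}).

The {\em length} $l(R)$ of a $(K_X+D)$-negative extremal ray $R$ is the
least value of $-(K_X+D)\cdot C$ over the curves $C$ with $[C]\in R$.
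On a projective toric variety it is attained by an invariant curve,
because every curve is rationally equivalent to an effective sum of
invariant ones. Here is our main result.

\begin{thm}[Cone Theorem]\label{main}
Let $X$ be a projective toric variety, and let $D=\sum_i\delta_iD_i$ be
an invariant $\bQ$-divisor with $0\leq\delta_i\leq 1$ such that $K_X+D$
is $\bQ$-Cartier. Let $R$ be a $(K_X+D)$-negative extremal ray, with
contraction $\varphi:X\to W$. Let $F$ be any irreducible component of
any fiber of $\varphi$, with its reduced structure, such that
$d=\dim F\geq 1$. Put $s=s(F)$.
\begin{itemize}
\item[(1)] We have
$$
l(R)\leq\left\lfloor\frac{2d+2+s}{3}\right\rfloor .
$$
This bound is attained for every possible value of $(d,s)$.
\item[(2)] If $l(R)=(2d+2+s)/3$, then $m=(d+1-s)/3$ is an integer and
$$
F\simeq\{x_1y_1=z_1w_1,\ \dots,\ x_my_m=z_mw_m\}\subset\bP^{d+m}.
$$
\item[(3)] We have $2l(R)\leq d+s+\rank\Cl(F)$. In particular,
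$2l(R)\leq d+s+1$ if $X$ is $\bQ$-factorial.
\end{itemize}
\end{thm}

An equivalent form of the inequality in (1) is that, for every integer
$c\geq 0$,
$$
l(R)>d-c\quad\Longrightarrow\quad s(F)\geq d+1-3c.
$$
So, up to taking cones, such a component has dimension less than $3c$.
For $c=0$ we get $F\simeq\bP^d$. Hence $l(R)>n=\dim X$ forces
$X=F\simeq\bP^n$ and $l(R)=n+1-\sum_i\delta_i$, which is Fujino's theorem.

Let us recall what was known. Toric $n$-folds whose canonical divisor is
divisible by $n$ were classified in \cite{F2}. Fujino and Sato estimated
the lengths of rays of birational type \cite{FS1}. They also showed that
a Fano contraction of relative dimension $d$ and length greater than $d$
is a $\bP^d$-bundle, if $X$ is $\bQ$-factorial \cite{FS2} or the
contraction is equidimensional \cite{FS3}. Over $\mathbb C$, the bound
$d+1$ and the characterization of $\bP^n$ by $l(R)>n$ now hold for all
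log canonical pairs \cite{JLR}, \cite{FJLR}. These results concern
lengths within one of the maximum.

Theorem \ref{main} is proved in Section \ref{proof}. In Section
\ref{appl} we use the same method to study $X$ around a fiber. The first
result says that a large length comes from the divisibility of $K_X+D$.

\begin{thm}\label{index}
Let $X$, $D$, $R$ and $\varphi$ be as in Theorem \ref{main}. Let $w\in W$
and $e=\dim\varphi^{-1}(w)\geq 1$. Assume that $l(R)>e/2+1$. Then, over a
neighborhood of $w$, we have $-(K_X+D)\sim_{\bQ}\omega H$, where
$\omega\in\bQ$ and $H$ is a Cartier divisor. Moreover, every component of
$\varphi^{-1}(w)$ contains a curve $C$ with $H\cdot C=1$.
\end{thm}

The second result extends the cone structure from a general fiber to the
whole family.

\begin{thm}\label{family}
Let $X$, $D$, $R$ and $\varphi$ be as in Theorem \ref{main}. Assume that
every fiber of $\varphi$ has dimension $d\geq 1$ and that $l(R)>(d+1)/2$.
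Let $G$ be a general fiber, and suppose that $s=s(G)\geq 1$. Then $W$ is
covered by affine open sets $U$ such that
$$
\varphi^{-1}(U)\simeq\Proj\mathcal R'[t_1,\dots,t_s],\qquad \deg t_j=1,
$$
for a graded $\mathcal O(U)$-algebra $\mathcal R'$. If $G\simeq\bP^d$,
then $\varphi$ is a $\bP^d$-bundle.
\end{thm}

We prove the three theorems for arbitrary projective toric contractions
(see \ref{setting}). In that form, Theorem \ref{family} gives an
affirmative answer to \cite[Question 3.2]{FS3}; see Remark \ref{question}.
We also obtain the following refinement of \cite[Corollary 0.2]{F1}.

\begin{cor}[Fujita's conjecture for toric pairs]\label{fujita}
Let $(X,D)$ be as in Theorem \ref{main}, with $\dim X=n$. Let $r$ be a
positive integer and $L$ a line bundle with $L\cdot C\geq r$ for every
invariant curve $C$.
\begin{itemize}
\item[(1)] Either $K_X+D+L$ is nef, or $X$ has an extremal contraction
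for which every positive-dimensional component $F$ of a fiber satisfies
$s(F)\geq 3r+1-2\dim F$.
\item[(2)] Suppose that $\rho(X)=1$. Then $K_X+D+L$ is nef if
$3r\geq 2n+s(X)$, and ample if $3r\geq 2n+s(X)+3$.
\end{itemize}
\end{cor}

Section \ref{remarks} contains some remarks on the hypotheses.

\begin{co}
The closest results are on Gorenstein polytopes. They correspond to the
case where $W$ is a point, $D=0$, and $-K_X\sim lH$ for an integer $l$
and an ample Cartier divisor $H$. In that case, statements (1) and (2) of
Theorem \ref{main} were conjectured by Batyrev and Juny \cite{BJ}. The
inequality was proved by Nill \cite{Ni}, and the equality case by Knupfer
and Nill \cite{KN}. Both papers decompose the polytope as a join. Here no
divisibility is assumed, and such a decomposition need not exist (Remark
\ref{nojoin}).

We borrow two ideas. Comparing the values of facet functions at vertices
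with degrees of curves goes back to Casagrande \cite{Ca}. Producing a
Cayley structure from a positive relation among facet functions comes
from \cite{HNP} and \cite{DHNP}. The main new point is Proposition
\ref{count}, which takes the place of the decomposition into joins.
\end{co}

\section{Proof of the main theorem}\label{proof}

We begin with generalized cones and with the examples that attain the
bound.

\begin{say}[Generalized cones]\label{cones}
Let $Y$ be a toric variety, projective over an affine toric variety, with
general fiber of positive dimension. Let $E_1,\dots,E_s$ be distinct
invariant prime divisors that are Cartier, ample and linearly equivalent.
The ring $\mathcal R=\bigoplus_{\nu\geq 0}H^0(Y,\nu E_1)$ has a basis of
monomials, and $E_j$ is the zero divisor of a monomial $t_j$ of degree
one. Negative multiples of $E_1$ have no nonzero sections. So every
monomial of $\mathcal R$ is uniquely the product of a monomial in the
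$t_j$ and a monomial of $\mathcal R$ that vanishes along no $E_j$.
Monomials of the latter kind span a subring $\mathcal R'$, and
$$
\mathcal R=\mathcal R'[t_1,\dots,t_s],\qquad Y=\Proj\mathcal R.
$$

Now let $F$ be a projective toric variety of dimension $d\geq 1$, and let
$E$ be an ample Cartier invariant prime divisor. The affine toric variety
$F\setminus E$ has trivial Picard group, so $\Pic F=\bZ E$. Thus all such
divisors are linearly equivalent, and the above applies with $s=s(F)$.
Since $\dim\mathcal R=d+1$, we have $s\leq d+1$, with equality exactly for
$\bP^d$. The value $s=d$ does not occur. Indeed, $\mathcal R'$ would then
be a polynomial ring in one variable, and this variable would define one
more ample Cartier prime divisor.
\end{say}

\begin{say}[Examples]\label{examples}
Let $m,s\geq 0$ and $0\leq r\leq 2$, with $m+r+s\geq 2$. Let
$Z\subset\bP^{4m+3r+s-1}$ be defined by $m$ equations of the form $xy=zw$
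and $r$ equations of the form $xy=z^2$, in disjoint sets of variables.
Then $Z$ is a normal toric variety of dimension $d=3m+2r+s-1$. It contains
a line, and $-K_Z\sim\mathcal O_Z(2m+r+s)$. We have $\rho(Z)=1$. This is
the Grothendieck--Lefschetz theorem if $d\geq 3$, and otherwise $Z$ is
$\bP^1$, $\bP^2$ or a quadric cone.

The $s$ unused variables define ample Cartier prime divisors. The other
invariant prime divisors either miss two fixed points, and so are not
ample, or have degree $1/2$ on a line. Hence $s(Z)=s$, and the length is
$$
2m+r+s=\left\lfloor\frac{2d+2+s}{3}\right\rfloor .
$$
This covers all pairs $(d,s)$ with $0\leq s\leq d+1$ and $s\neq d$, except
$(1,0)$ and $(2,0)$. The first does not occur, as $s(\bP^1)=2$. For the
second, take the toric threefold
$\{t_0xy=t_1zw\}\subset\bP^3\times\bP^1$ and its projection to $\bP^1$.
The fibers degenerate to two planes meeting in a line, so all contracted
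curves are numerically proportional. The length is $2$, and the general
fiber is $\bP^1\times\bP^1$.
\end{say}

\begin{say}[The general setting]\label{setting}
From now on, $\varphi:X\to W$ is any projective toric morphism with
$\varphi_*\mathcal O_X=\mathcal O_W$. We do not assume that $X$ is
complete. The divisor $D$ is as in Theorem \ref{main}, and $l>0$ is a
number such that
$$
-(K_X+D)\cdot C\geq l\quad\text{for every curve $C$ contracted by $\varphi$.}
$$
We prove Theorems \ref{main}, \ref{index} and \ref{family} in this
setting, with $l$ in place of $l(R)$.

Fix $w\in W$. We replace $W$ by the smallest invariant affine open set
containing $w$, and split off a common torus factor from $X$ and $W$.
Then $w$ is the fixed point of $W$. Let $v_i\in N$ be the primitive
generator of the ray of $D_i$, let $M$ be the dual lattice of $N$, and put
$$
f_i(u)=\langle u,v_i\rangle+1-\delta_i,\qquad
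P=\{u\in M_{\bR}\mid f_i(u)\geq 0\text{ for all }i\}.
$$
The divisor $-(K_X+D)$ is ample. So $P$ is a polyhedron with vertices, and
its normal fan is the fan of $X$ (see \cite[Chapter 7]{CLS}). The bounded
faces of $P$ correspond to the orbit closures in $\varphi^{-1}(w)$, and the
maximal bounded faces correspond to the components of this fiber.

An edge $[p,q]$ has {\em length} $\lambda>0$ if $q-p$ is $\lambda$ times a
primitive vector of $M$. This number is the degree of $-(K_X+D)$ on the
corresponding curve. Therefore every bounded edge of $P$ has length at
least $l$. Moreover,
\begin{equation}\label{origin}
0\in P\quad\text{and}\quad f_i(0)\leq 1\ \text{ for all }i.
\end{equation}
We write $\Gamma$ for the recession cone of $P$. Recall that the vertices
and bounded edges of any face of $P$ form a connected graph.
\end{say}

\begin{lem}\label{gap}
Let $P'$ be a face of $P$, and let $f$ be an affine function whose linear
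part lies in $N$.
\begin{itemize}
\item[(1)] If $f$ has minimum $\mu$ on $P'$, then at each vertex $q$ of
$P'$ either $f(q)=\mu$ or $f(q)\geq\mu+l$. In particular, $f_i(q)=0$ or
$f_i(q)\geq l$ for every $i$ and every vertex $q$ of $P$.
\item[(2)] Suppose that $f(P')=[0,\omega]$ with $0<\omega<2l$. Then $f$
takes only the values $0$ and $\omega$ at the vertices of $P'$. Each vertex
is joined by an edge of $P'$ to a vertex with the other value, and every
such edge has length $\omega$. In particular, $\omega\geq l$.
\end{itemize}
\end{lem}

\begin{proof}
If $f(q)>\mu$, then $f$ decreases along some edge of $P'$ starting at $q$.
This edge is bounded, and the decrease is a positive integer multiple of
its length. This proves (1). For (2), apply this argument to $f$ and to
$-f$. The length of an edge joining the two levels is $\omega/\nu$ for a
positive integer $\nu$, and $\nu=1$ because $\omega<2l$.
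\end{proof}

\begin{lem}\label{retract}
Let $Q$ be a maximal bounded face of $P$. Then $P\subset\aff Q+\Gamma$.
Hence, for each $u\in P$, we can choose $\bar u\in\aff Q$ such that
$f_i(\bar u)\leq f_i(u)$ for all $i$.
\end{lem}

\begin{proof}
Project $M_{\bR}$ along $\aff Q$, sending $Q$ to the origin. The image of
$P$ generates a strongly convex cone. Its extremal rays come from the faces
$Q'\supset Q$ of dimension $\dim Q+1$. Each $Q'$ is unbounded, so it has a
nonzero recession vector $\gamma\in\Gamma$. This vector is not parallel to
$Q$, since $Q=P\cap\aff Q$ is bounded. So the image of $\gamma$ generates
the ray of $Q'$. Thus $\Gamma$ maps onto the whole cone.
\end{proof}

Note that $\bar u$ need not lie in $Q$.

\begin{say}[A Cayley structure]\label{cayley}
Fix a maximal bounded face $Q$ of dimension $d\geq 1$, and let $F$ be the
corresponding component. Let $\Lambda\subset M_{\bR}$ be the linear space
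parallel to $\aff Q$. For each facet of $Q$ choose one index $i$ such that
the facet is $Q\cap\{f_i=0\}$, and let $I$ be the set of chosen indices.
Then $|I|=d+\rank\Cl(F)$. Since $Q$ is bounded, the $v_i|_\Lambda$ with
$i\in I$ positively span $\Lambda^*$. In particular, the constant $1$ is a
nonnegative combination of the $f_i$, $i\in I$, on $\aff Q$.

Call $j\in I$ {\em thin} if $\omega_j=\max_Qf_j<2l$, and in this case put
$Q_j=Q\cap\{f_j=\omega_j\}$. Choose a maximal set $S$ of thin indices whose
faces $Q_j$ are pairwise disjoint. By Lemma \ref{gap} (2), the function
$$
g=1-\sum_{j\in S}f_j/\omega_j
$$
takes only the values $0$ and $1$ at the vertices of $Q$. By the theorems
of Farkas and Carath\'eodory, we can write $g=\sum_{i\in T}y_if_i$ on
$\aff Q$, where $T\subset I$, $y_i>0$, and the $f_i$ with $i\in T$ are
linearly independent on $\aff Q$. One of $S$ and $T$ may be empty.

Let $i\in T$. Then $f_i$ vanishes on $Q_j$ for every $j\in S$, since $g$
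does. Hence $i\notin S$, and $i$ is not thin by the maximality of $S$. As
$y_if_i\leq 1$ on $Q$, we get $y_i\leq 1/(2l)$.

Put $J=S\cup T$. For distinct $j,j'\in S$, the face of $Q$ on which all
$f_i$ with $i\in J\setminus\{j,j'\}$ vanish is
$$
Q_{jj'}=\conv(Q_j\cup Q_{j'}).
$$
It has an edge from $Q_j$ to $Q_{j'}$, so $\omega_j=\omega_{j'}$ by Lemma
\ref{gap} (2). We write $\omega\in[l,2l)$ for the common value and put
$y_j=1/\omega$ for $j\in S$. Thus
\begin{equation}\label{one}
\sum_{j\in J}y_jf_j=1\ \text{ on }\aff Q,\qquad
0<y_j\leq
\begin{cases}1/l&(j\in S),\\ 1/(2l)&(j\in T).\end{cases}
\end{equation}
The $f_j$ with $j\in J$ are linearly independent on $\aff Q$. Indeed,
evaluating a relation on each $Q_j$ shows that it involves only indices
in $T$. Put
$$
a=|S|,\quad b=|T|,\quad
V=\{x\in\Lambda\mid\langle x,v_j\rangle=0\text{ for all }j\in J\},\quad
m=\dim V.
$$
The span of these $f_j$ contains the constants, so
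\begin{equation}\label{dim}
d+1=a+b+m.
\end{equation}
For $j\in S$, the set
$$
A_j=\{u\in\aff Q\mid f_j(u)=\omega,\ f_i(u)=0\text{ for }i\in J\setminus\{j\}\}
$$
is a translate of $V$ that contains $Q_j$.
\end{say}

The next lemma applies to all vertices of $P$, including those outside $Q$.

\begin{lem}\label{vertex}
Put $h=\sum_{j\in J}f_j$. Let $q$ be a vertex of $P$ with $h(q)<2l$. Then
there is $j\in S$ such that $h(q)=f_j(q)=\omega$ and $\bar q\in A_j$.
\end{lem}

\begin{proof}
By Lemma \ref{retract} and \eqref{one}, every $u\in P$ satisfies
\begin{equation}\label{geq}
\sum_{i\in J}y_if_i(u)\geq\sum_{i\in J}y_if_i(\bar u)=1.
\end{equation}
So $f_j(q)\neq 0$ for some $j\in J$. This $j$ is unique by Lemma
\ref{gap} (1). Since $y_jf_j(q)\geq 1$ and $f_j(q)<2l$, we have $j\in S$.

Let $P'$ be the face of $P$ on which $f_i=0$ for all
$i\in J\setminus\{j\}$. It contains $q$ and $Q_j$. By \eqref{geq}, the
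minimum of $f_j$ on $P'$ is $\omega$. Since $f_j(q)<2l\leq\omega+l$, Lemma
\ref{gap} (1) gives $f_j(q)=\omega$. Now equality holds in \eqref{geq} for
$u=q$. Hence $f_i(\bar q)=f_i(q)$ for all $i\in J$, that is,
$\bar q\in A_j$.
\end{proof}

We call a subset $B\subset I$ {\em balanced} if
$\sum_{i\in B}c_iv_i|_V=0$ for some positive numbers $c_i$. The empty set
is balanced. We say that $B$ {\em detects} a face of $Q$ if some $f_i$ with
$i\in B$ is non-constant on that face.

\begin{prop}\label{count}
Let $B$ be balanced, and let $S_B$ be the set of those $j\in S$ for which
$B$ does not detect $Q_j$. Then
\begin{align}
l&\leq a+b/2,\label{first}\\
2l&\leq a+b+|B|+|S_B|.\label{second}
\end{align}
\end{prop}

\begin{proof}
The first inequality follows from \eqref{geq} with $u=0$, together with
\eqref{origin} and \eqref{one}. For the second, put
$$
\Psi=h+\sum_{i\in B}f_i+\sum_{j\in S_B}f_j .
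$$
By \eqref{origin}, $\Psi(0)$ is at most the right hand side of
\eqref{second}. The minimum of $\Psi$ on $P$ is attained at a vertex $q$.
So it suffices to show that $\Psi(q)\geq 2l$.

We may assume that $h(q)<2l$. Take $j$ as in Lemma \ref{vertex}. If
$j\in S_B$, then $\Psi(q)\geq 2\omega\geq 2l$. Suppose that $B$ detects
$Q_j$. The function $\sum_{i\in B}c_if_i$ is constant on $A_j$. The
constant is positive, because the $f_i$ are nonnegative on $Q_j$ and one of
them is non-constant there. As $\bar q\in A_j$, some $i\in B$ satisfies
$f_i(q)\geq f_i(\bar q)>0$. Then $f_i(q)\geq l$ by Lemma \ref{gap} (1),
and $\Psi(q)\geq\omega+l\geq 2l$.
\end{proof}

\begin{say}\label{facts}
We need two more facts.

(i) A minimal positively spanning subset of an $m$-dimensional real vector
space has at most $2m$ elements. If it has $2m$ elements, then it consists
of $m$ pairs of negatively proportional vectors, lying on $m$ linearly
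independent lines. This is classical (see \cite{Da}).

(ii) Let $p$ be a vertex of $Q$. Suppose that $(Q-p)/\omega$ is a lattice
polytope, and that all its nonzero vertices lie on a hyperplane
$\langle\cdot,v\rangle=-1$ with $v\in N$. Then $v$ is primitive on
$M\cap\Lambda$, this hyperplane cuts out a facet, and all other facets
contain the origin. So the ample Cartier divisor on $F$ defined by
$(Q-p)/\omega$ is the prime divisor of the facet opposite to $p$.
\end{say}

\begin{proof}[Proof of Theorem \ref{main}]
The optimality in (1) was shown in \ref{examples}. We keep the notation of
\ref{cayley}.

\begin{step}\label{step1}
Suppose that $j\in S$ and that $Q_j$ is a point $p$. By Lemma \ref{gap} (2),
every other vertex of $Q$ lies on $\{f_j=0\}$ and is joined to $p$ by an
edge of length $\omega$. By \ref{facts} (ii), the facet $Q\cap\{f_j=0\}$
gives an ample Cartier prime divisor. So the number $s_0$ of such $j$ is at
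most $s$.

The $v_i|_V$ with $i\in I$ positively span $V^*$. Let $B\subset I$ be a
minimal subset with this property. Then $B$ is balanced, $B\cap J=\emptyset$,
and $|B|\leq 2m$. Moreover, $B$ detects every $Q_j$ of positive dimension.
Hence \eqref{second} gives
\begin{equation}\label{third}
2l\leq a+b+|B|+s_0\leq a+b+2m+s.
\end{equation}
Since $a+b+|B|\leq|I|$, we obtain the inequality in (3). If $X$ is
$\bQ$-factorial and $\varphi$ is an extremal contraction, then $F$ is
$\bQ$-factorial of Picard number one (see \cite{Re} and \cite{F1}). This
completes the proof of (3).
\end{step}

\begin{step}\label{step2}
In this step we assume that
\begin{equation}\label{border}
b\leq 1,\qquad |B|=2m,\qquad l>a+b-1.
\end{equation}
If $T=\{\tau\}$, we put $Q_\tau=Q\cap\{g=1\}$. Then, for every $j\in J$,
the set $Q_j$ is a nonempty face of $Q$ on which $y_jf_j=1$ and the other
$f_i$ with $i\in J$ vanish. In particular, $Q_j$ lies in a translate of $V$.
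Each vertex of $Q$ lies in exactly one $Q_j$.

Put $\xi_j=l\,y_jf_j(\bar 0)$ for $j\in J$. By \eqref{origin} and
\eqref{one}, we have $\xi_j\leq 1$ and $\sum_{j\in J}\xi_j=l>|J|-1$. So
every $\xi_j$ is positive, and the sum of any three of them is greater
than $2$.

By \ref{facts} (i), $B$ is a disjoint union of balanced pairs
$B_1,\dots,B_m$. Let $B_\alpha=\{i,i'\}$, numbered so that the linear part
of $\theta=f_i+\kappa f_{i'}$ vanishes on $V$ for some $0<\kappa\leq 1$.
On $\aff Q$, the function $\theta$ is a linear combination of the $f_j$
with $j\in J$. Thus $\theta=\sum_{j\in J}\theta_jy_jf_j$ there, where
$\theta_j\geq 0$ is the constant value of $\theta$ on $Q_j$. Evaluating at
$\bar 0$, we get
\begin{equation}\label{pair}
\sum_{j\in J}\theta_j\xi_j=l\,\theta(\bar 0)\leq 2l.
\end{equation}
If $B_\alpha$ detects $Q_j$, then $f_i$ is non-constant on $Q_j$, and so
$\theta_j\geq l$ by Lemma \ref{gap} (1). By \eqref{pair}, each pair
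$B_\alpha$ therefore detects at most two of the faces $Q_j$, $j\in J$.
Consequently, at most $2m$ of these faces have positive dimension.
\end{step}

\begin{step}
We prove (1). Put $\lambda=\lceil l\rceil$. By \eqref{first} and
\eqref{third},
$$
\lambda\leq a+\lceil b/2\rceil\leq a+b,\qquad
2\lambda-1\leq a+b+|B|+s_0\leq a+b+2m+s.
$$
Adding these and using \eqref{dim}, we get $3\lambda-1\leq 2d+2+s$. Assume
that (1) fails. Then $3\lambda>2d+2+s$, so all the above inequalities are
equalities. Hence \eqref{border} holds and $|J|=2m+s+1$. By Step
\ref{step2}, at least $s+1$ of the faces $Q_j$, $j\in J$, are points.

We claim that each such $j$ gives an ample Cartier prime divisor, namely
the one of the facet $Q\cap\{f_j=0\}$. For $j\in S$ this was shown in Step
\ref{step1}. Suppose that $T=\{\tau\}$ and $Q_\tau=\{p\}$. Then $Q$ is a
pyramid with apex $p$ and base $Q\cap\{f_\tau=0\}$. Every other vertex $q$
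lies in some $Q_j$ with $j\in S$, while $f_j(p)=0$. So the edge $[p,q]$ has
length $\omega$, and \ref{facts} (ii) applies with $v=-\sum_{j\in S}v_j$.
This proves the claim. It gives $s(F)\geq s+1$, which is absurd.
\end{step}

\begin{step}
We prove (2). The sum of \eqref{first} and \eqref{third} is
$3l\leq 2d+2+s-b/2$. If $3l=2d+2+s$, then
$$
b=0,\qquad |B|=2m,\qquad s_0=s,\qquad l=a=2m+s.
$$
So Step \ref{step2} applies. We have $\xi_j=1$ for all $j$, whence
$\omega=l$.

Exactly $2m$ of the $Q_j$ have positive dimension. Therefore each pair
$B_\alpha$ detects exactly two of them, and each of them is detected by
exactly one pair. The two faces detected by $B_\alpha$ are then edges
parallel to the line in $V$ annihilated by the other pairs. Let
$\varepsilon_\alpha\in M$ be a primitive generator of this line. By
\eqref{pair}, $\theta_j=l$ for both edges. So the function $f_i$ of Step
\ref{step2} is non-constant on them and takes values in $[0,l]$. It follows
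that both edges have length $l$ and that
$\langle\varepsilon_\alpha,v_i\rangle=\pm 1$. We write $i(\alpha)$ for this
index $i$.

Write $S=\{1,\dots,a\}$. Choose $p_j$ such that $Q_j$ is either the point
$p_j$ or the edge $[p_j,p_j+l\varepsilon_\alpha]$. Every vertex outside
$Q_1$ is joined to $Q_1$ by an edge of length $l$. So
$\eta_j=(p_j-p_1)/l$ lies in $M$. Pair the $d$ vectors
$\eta_2,\dots,\eta_a,\varepsilon_1,\dots,\varepsilon_m$ with
$v_2,\dots,v_a,v_{i(1)},\dots,v_{i(m)}$. The resulting matrix is triangular
with diagonal entries $\pm1$. Thus these vectors form a basis of
$M\cap\Lambda$.

It follows that the vectors $(1,\eta_j)$ for $1\leq j\leq a$ and
$(0,\varepsilon_\alpha)$ for $1\leq\alpha\leq m$ form a basis of
$\bZ\oplus(M\cap\Lambda)$. In this basis, the cone over $(Q-p_1)/l$ is the
product of $s$ rays and $m$ cones over a unit square. Its semigroup ring is
the tensor product of $k[t_1,\dots,t_s]$ and $m$ copies of
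$k[x,y,z,w]/(xy-zw)$. Since $d+1=3m+s$, this is (2).\qedhere
\end{step}
\end{proof}

\section{Applications to contractions and to Fujita's conjecture}\label{appl}

We keep the setting and the reduction of \ref{setting}.

\begin{proof}[Proof of Theorem \ref{index}]
\setcounter{step}{0}
Let $Q$ be a maximal bounded face of $P$. The fiber is connected, so
$1\leq d=\dim Q\leq e$. Hence $2l>d+2$. By \eqref{first} and \eqref{dim} we
have $2l\leq a+d+1$, and so $a\geq 2$. Thus the number
$\omega=\omega(Q)\in[l,2l)$ of \ref{cayley} is defined, and $Q$ has an edge
of length $\omega$.

\begin{step}
We show that the vertices of $Q$ are congruent modulo $\omega M$. Fix
$j\in S$. Every vertex of $Q$ outside $Q_j$ is joined to $Q_j$ by an edge
of length $\omega$. So it is enough to show that the length of every edge
of $Q_j$ lies in $\omega\bZ$. Suppose that an edge $E\subset Q_j$, with
direction $\varepsilon\in V$, violates this.

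Let $j'\in S\setminus\{j\}$. Choose a two-dimensional face of $Q_{jj'}$
that contains $E$ and is not contained in $Q_j$. Its vertices lie on the
two parallel lines $f_j=\omega$ and $f_j=0$, and the two sides joining
these lines have length $\omega$. If it were a triangle, the ends of $E$
would be congruent modulo $\omega M$. So it is a trapezoid, and $Q_{j'}$
has an edge parallel to $\varepsilon$.

Choose $i\in I$ with $\langle\varepsilon,v_i\rangle\neq 0$. By
Carath\'eodory's theorem, $-v_i|_V$ is a positive combination of at most
$m$ of the $v_{i'}|_V$ with $i'\in I$. This gives a balanced set $B\ni i$
with $|B|\leq m+1$. It detects $Q_{j'}$ for every $j'\in S$. Now
\eqref{second} yields $2l\leq a+b+m+1=d+2$, a contradiction.
\end{step}

\begin{step}
We show that $\omega(Q)$ does not depend on $Q$. Every point of $P$ is the
sum of a point of a bounded face and a vector in $\Gamma$. Indeed, from an
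unbounded face we reach a smaller face by moving against a recession
vector. Applying this to the origin, we find a maximal bounded face $Q^*$
and a point $u^*\in Q^*$ with $f_i(u^*)\leq 1$ for all $i$.

Since $l>1$, Lemma \ref{gap} (1) shows that each $f_i$ vanishes at some
vertex of $Q^*$. By the first step, the values of $f_i$ at all vertices of
$Q^*$ lie in $\omega(Q^*)\bZ$.

Now let $h$ be the function attached to $Q$ in Lemma \ref{vertex}. We have
$h(u^*)\leq a+b\leq d+1<2l$. So $h(q)<2l$ for some vertex $q$ of $Q^*$, and
the lemma gives $\omega(Q)=h(q)\in\omega(Q^*)\bZ$. Both numbers lie in
$[l,2l)$, so $\omega(Q)=\omega(Q^*)$.

Let $\omega$ be the common value, and let $p$ be a vertex of $P$. The graph
of bounded edges is connected, so all vertices of $(P-p)/\omega$ lie in
$M$. This polyhedron defines a Cartier divisor $H$ with
$-(K_X+D)\sim_{\bQ}\omega H$. In each $Q$, an edge of length $\omega$ gives
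a curve $C$ with $H\cdot C=1$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Let $M_W\subset M$ be the character lattice of $W$. The cone $\Gamma$ spans
$(M_W)_{\bR}$. Let $\pi:M_{\bR}\to(M/M_W)_{\bR}$ be the projection. Then
$\pi(P)$ is the $d$-dimensional polytope of $-(K_G+D|_G)$. It is defined by
those $f_i$ for which $D_i$ dominates $W$.

Let $D_1,\dots,D_s$ be the invariant prime divisors whose restrictions to
$G$ are Cartier and ample. By \ref{cones}, we have
$-(K_G+D|_G)\sim_{\bQ}\omega D_j|_G$ for a number $\omega>0$ independent of
$j\leq s$. Every curve on $G$ has degree at least $\omega$. So Theorem
\ref{main} (1), applied to the morphism from $G$ to a point, gives
$\omega\leq d+1<2l$.

Fix $j\leq s$. All facets but one of the polytope of $D_j|_G$ contain the
origin. Hence $\pi(P)$ is a pyramid with base $\{f_j=0\}$, and $f_j=\omega$
at its apex. So $f_j(P)=[0,\omega]$, and $\pi$ maps the face
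$P_j=P\cap\{f_j=\omega\}$ to a point.

We claim that $P_j$ has only one vertex. Otherwise it has a bounded edge,
which lies in a maximal bounded face $Q$. By Lemma \ref{retract}, $\pi$ maps
$\aff Q$ onto $(M/M_W)_{\bR}$. As $\pi$ contracts the edge, we get
$\dim Q>d$. This contradicts the assumption on the fibers.

Let $p_j$ be the vertex of $P_j$. By Lemma \ref{gap} (2), every other vertex
of $P$ lies on $\{f_j=0\}$ and is joined to $p_j$ by an edge of length
$\omega$. So all vertices of $(P-p_j)/\omega$ lie in $M$. Since $v_j$
vanishes on $\Gamma$, a facet of $P$ that misses $p_j$ is contained in
$\{f_j=0\}$. Therefore
$$
(P-p_j)/\omega=\{u\mid\langle u,v_j\rangle\geq-1,\
\langle u,v_i\rangle\geq 0\text{ for }i\neq j\}.
$$
This is the polyhedron of $D_j$, so $D_j$ is Cartier and ample. The points
$p_1,\dots,p_s$ are congruent modulo $\omega M$, so $D_1,\dots,D_s$ are
linearly equivalent. By \ref{cones}, $X=\Proj\mathcal R'[t_1,\dots,t_s]$.

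If $G\simeq\bP^d$, then a monomial of $\mathcal R'$ has no zeros on $G$,
and so has degree zero. Hence $\mathcal R'=\mathcal O(W)$ and
$X\simeq\bP^d\times W$.
\end{proof}

\begin{rem}\label{question}
Let $X\to\mathbb A^1$ be a projective surjective toric morphism with
connected fibers, where $X$ is $\bQ$-Gorenstein of dimension $n$ and the
general fiber is $\bP^{n-1}$. Fujino and Sato \cite[Question 3.2]{FS3} ask
whether $X\simeq\bP^{n-1}\times\mathbb A^1$ as soon as $-K_X\cdot C>n/2$
for every complete curve $C$. The proof above shows that this is true.

That proof puts no condition on the coefficients $\delta_i$ of the divisors
that do not dominate $W$. So it also gives the version of their question
for the relative canonical divisor of an equidimensional morphism over an
arbitrary affine toric base.
\end{rem}

\begin{proof}[Proof of Corollary \ref{fujita}]
Suppose that $K_X+D+L$ is negative on an extremal ray $R$. Then $R$ is
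$(K_X+D)$-negative. For an invariant curve $C$ that attains $l(R)$, we have
$l(R)>L\cdot C\geq r$. Theorem \ref{main} (1) gives
$3(r+1)\leq 2\dim F+2+s(F)$, which proves (1). If $K_X+D+L$ is only
non-positive on $R$, then $l(R)\geq r$, and so $3r\leq 2\dim F+2+s(F)$.
When $\rho(X)=1$ we have $F=X$, and these two inequalities give (2).
\end{proof}

\section{Remarks on the hypotheses}\label{remarks}

\begin{rem}
The bound $(d+1)/2$ in Theorem \ref{family} is optimal. Assume for
simplicity that the characteristic is not $2$. Let $X$ be the quotient of
$\bP^d\times\bP^1$ by the involution that changes the sign of one
homogeneous coordinate in each factor. The projection to the quotient of
$\bP^1$ is an extremal contraction of length $(d+1)/2$, with general fiber
$\bP^d$. It has two non-reduced fibers.
\end{rem}

\begin{rem}
In the setting of \ref{setting}, the number $e/2+1$ in Theorem \ref{index}
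cannot be lowered. Let $X=\bP^m\times\bP^m$, let $W$ be a point, and let
$D$ be $\delta$ times an invariant prime divisor, with $0<\delta<1$. Then
$-(K_X+D)$ has bidegree $(m+1,m+1-\delta)$, and we can take
$l=e/2+1-\delta$. The conclusion of the theorem fails. We do not know the
best threshold when $\varphi$ is required to be extremal.
\end{rem}

\begin{rem}\label{nojoin}
Knupfer and Nill \cite[Theorem 1.1]{KN} proved that a Gorenstein polytope
of dimension $n$ and index greater than $n/2+1$ is a free join of
Gorenstein polytopes. By Theorem \ref{index}, their result applies to every
Gorenstein toric Fano $n$-fold on which all curves have anticanonical
degree greater than $n/2+1$.

No such statement holds for pairs, even when the bound of Theorem
\ref{main} (1) is attained. Let $m\geq 1$, and let
$Q\subset\bR^{4m+1}_{\geq 0}$ be defined by
$$
x_\alpha+x'_\alpha=y_\alpha+y'_\alpha+z\quad(1\leq\alpha\leq m),\qquad
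z+\sum_{\alpha=1}^m(y_\alpha+y'_\alpha)=1.
$$
It has dimension $3m$, each coordinate defines a facet, and the vertices
have coordinates $0$ and $1$. Let $(X,H)$ be the associated polarized toric
variety, and let $D$ be the prime divisor of the facet $z=0$. The point
with $z=0$ and all other coordinates equal to $1$ lies in $2mQ$. Hence
$$
-(K_X+D)\sim 2mH,\qquad 2m=\left\lfloor\frac{2\dim X+2}{3}\right\rfloor .
$$

If $Q$ were a join, its facets would split into two nonempty classes such
that no vertex lies off a facet from each class. But the vertices with
$z=1$ force $z$, all $x_\alpha$ and all $x'_\alpha$ into one class. The
vertices with $z=0$ then force all $y_\alpha$ and $y'_\alpha$ into the same
class. So $Q$ is not a join, and in particular $s(X)=0$.
\end{rem}

\end{document}
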